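\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}

\begin{document}

\title[Density of Landau clusters]{An Elementary Proof of the Density Formula
for Eigenvalue Clusters of the Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short-range electric potential splits each Landau level into a cluster of
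eigenvalues. Pushnitski, Raikov and Villegas-Blas showed that the limiting
density of the high clusters is given by the Radon transform of the potential.
We give a short proof of their theorem, under a slightly weaker decay
assumption. A virial identity allows all approximations to be made in the
operator norm. Magnetic translations then reduce the trace to one diagonal
entry of a power of a band matrix, and the limit of this entry is read off from
the classical asymptotics of the Laguerre polynomials. No pseudodifferential
calculus, stationary phase or interpolation is used.
\end{abstract}

\maketitle

{\bf Keywords}: Landau Hamiltonian, eigenvalue clusters, Radon transform,
virial identity

{\bf 2020 Mathematics Subject Classification}: 35P20, 35J10, 47B35, 81Q10

\section{Introduction and main results}

\subsection{Introduction}
Fix $B>0$, and let
$$
H_0=\Pi_1^2+\Pi_2^2,\qquad
\Pi_1=-i\partial_1+\tfrac B2x_2,\quad \Pi_2=-i\partial_2-\tfrac B2x_1,
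$$
be the Landau Hamiltonian in $L^2(\R^2)$. Its eigenvalues are
$\lambda_q=B(2q+1)$, $q=0,1,2,\dots$. We write $P_q$ for the corresponding
eigenprojections, which sum to the identity, and put
$k=k_q=\lambda_q^{1/2}$.

Denote by $X$ the normed space of continuous functions $U:\R^2\to\mathbb C$ with
$$
\norm U_X:=\int_0^\infty M_U(r)\,dr<\infty,
\qquad M_U(r):=\sup_{\abs x\ge r}\abs{U(x)}.
$$
Such functions are bounded and tend to zero at infinity. The space $X$ contains
every continuous $V$ satisfying the short-range condition
\begin{equation}\label{rho}
\abs{V(x)}\le C(1+\abs x^2)^{-\rho/2},\qquad \rho>1.
\end{equation}
Throughout the paper $V\in X$ is real-valued and $H=H_0+V$. At high energies
the spectrum of $H$ concentrates near the Landau levels.

\begin{proposition}\label{width}
There is a constant $C_1$ such that, for every $q$, all points of $\sigma(H)$
in $[\lambda_q-B,\lambda_q+B]$ lie at distance less than $C_1\lambda_q^{-1/2}$
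from $\lambda_q$.
\end{proposition}

This is due to Korotyaev and Pushnitski \cite{KP} for $V\in C_0^\infty$, and to
Pushnitski, Raikov and Villegas-Blas \cite{PRV} under \eqref{rho}. Here it is a
by-product of the argument; see Section~\ref{s4}.

\subsection{Main result}
Let $\T$ be the unit circle, with the arc length measure $d\omega$. For
$U\in X$ define the normalized Radon transform
$$
\widetilde U(\omega,b)=\frac1{2\pi}\int_\R U(b\omega+t\omega^\perp)\,dt,
\qquad \omega\in\T,\quad b\in\R,
$$
where $\omega^\perp=(-\omega_2,\omega_1)$. Then
\begin{equation}\label{radon}
\abs{\widetilde U(\omega,b)}
\le\frac1\pi\int_0^\infty M_U\bigl(\sqrt{b^2+t^2}\,\bigr)\,dt
\le\frac1\pi\norm U_X .
\end{equation}
By dominated convergence, $\widetilde U(\omega,b)\to0$ as $\abs b\to\infty$,
uniformly in $\omega$.

\begin{theorem}\label{main}
Let $V\in X$ be real-valued and $\varrho\in C_0^\infty(\R\setminus\{0\})$. Then
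the operator $\varrho(\lambda_q^{1/2}(H-\lambda_q))$ has finite rank for large
$q$, and
\begin{equation}\label{formula}
\lim_{q\to\infty}\lambda_q^{-1/2}
\Tr\varrho\bigl(\lambda_q^{1/2}(H-\lambda_q)\bigr)
=\frac1{2\pi}\int_\T\int_\R\varrho\bigl(B\widetilde V(\omega,b)\bigr)\,db\,d\omega .
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Under \eqref{rho} this is the main theorem of \cite{PRV}
(Theorem~1.3 there). It is stated there as
$\lambda_q^{-1/2}\int\varrho\,d\mu_q\to\int\varrho\,d\mu$, where $\mu_q$ counts
the eigenvalues of $\lambda_q^{1/2}(H-\lambda_q)$ and $\mu$ is the image of
$(2\pi)^{-1}db\,d\omega$ under $B\widetilde V$.
\item The class $X$ is somewhat larger than \eqref{rho} allows. For instance,
it contains $(2+\abs x)^{-1}\log^{-2}(2+\abs x)$. We use it because its norm
serves for every approximation in the proof.
\end{enumerate}
\end{remark}

\subsection{Method of proof}
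Introduce the rescaled cluster and the rescaled Berezin--Toeplitz operator,
$$
S_q=k\,(H-\lambda_q)\one_{(\lambda_q-B,\lambda_q+B)}(H),
\qquad A_q(U)=k\,P_qUP_q .
$$
They are close in the operator norm $\norm\cdot$.

\begin{lemma}\label{reduction}
We have $\norm{S_q-A_q(V)}=O(k^{-1/2})$ as $q\to\infty$.
\end{lemma}

The following theorem contains all that we need to know about $A_q$.

\begin{theorem}\label{toeplitz}
\begin{enumerate}[\rm(i)]
\item For all $U\in X$ and all $q$,
\begin{equation}\label{norm}
\norm{A_q(U)}\le4B\norm U_X .
\end{equation}
\item Let $U\in X$ be real-valued with compact support, and let
$\varrho\in C(\R)$ vanish near $0$. Then $A_q(U)$ is of trace class, and
\begin{equation}\label{szego}
\lim_{q\to\infty}k^{-1}\Tr\varrho(A_q(U))
=\frac1{2\pi}\int_\T\int_\R\varrho\bigl(B\widetilde U(\omega,b)\bigr)\,db\,d\omega .
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) comes from a virial identity. For part (ii), we factor
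$\varrho(t)=tf(t)$ and write the trace as an integral, over $z\in\supp U$, of
the diagonal value of $f(A_q(U))$ at $z$. A magnetic translation moves $z$ to
the origin. There the diagonal value is a single matrix entry in the angular
momentum basis. If $U$ is a trigonometric polynomial in the polar angle, the
matrix of $A_q(U)$ is banded and its entries converge to those of a Toeplitz
matrix, so the limit can be computed by hand.

Lemma~\ref{reduction} follows from part (i) and the resolvent expansion.
Theorem~\ref{main} then follows by the min-max principle. Apart from basic
analysis and operator theory, we quote two classical facts: the explicit
eigenfunctions of $H_0$, and Fej\'er's formula for Laguerre polynomials. Both
are stated in Section~\ref{s2}. No result of \cite{PRV} is used.

\subsection{Semiclassical interpretation}
The following picture is only a guide and plays no part in the proofs. The
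radial eigenfunction of $H_0$ with eigenvalue $\lambda_q$ corresponds to the
cyclotron orbits of radius $k/B$ that pass through the origin. On the support
of $U$ these orbits are almost straight lines, and the mean of $kU$ over one of
them is close to $B\widetilde U(\omega,0)$, where $\omega$ is its normal at the
origin. All directions $\omega$ are equally likely. Lemma~\ref{local} below is
the exact counterpart of this: the spectral measure of $A_q(U)$ in the radial
state converges to the distribution of $B\widetilde U(\cdot,0)$.

\subsection{Related results}
\subsubsection{The original proof}
To our knowledge, the only earlier proof of \eqref{formula} is that of
\cite{PRV}, which builds on \cite{KP}. There $P_qVP_q$ is turned into a Weyl
pseudodifferential operator by a metaplectic transformation and a generalized
anti-Wick calculus. Its symbol is compared with a circular mean of $V$ through
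a uniform Laguerre--Bessel estimate. Its norm is bounded by a
Calder\'on--Vaillancourt theorem, its Schatten norms by interpolation, and the
traces of its powers are found by multidimensional stationary phase. The return
to $H$ takes place in Schatten classes.

We keep from \cite{PRV} the plan of passing to $P_qVP_q$ by a contour integral
and then to compactly supported potentials. Estimate \eqref{norm} is a version
of their Theorem~1.6(i). None of the tools listed in the previous paragraph is
needed here. In particular, we do not reprove the Schatten class estimates of
\cite{PRV}, which are of independent interest.

\subsubsection{Sources of the techniques}
Lemma~\ref{disc} is an application of the Morawetz multiplier method; see
Perthame and Vega \cite{PV} for bounds of this type for the Helmholtz equation,
and Fanelli and Vega \cite{FV} for magnetic virial identities. The
representation \eqref{berezin} is Berezin's \cite{Be}. Computing moments by
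summing over closed paths in a band matrix goes back to Kac, Murdock and
Szeg\H o \cite{KMS}. The radial eigenfunction has been used before to bound
$\norm{P_qVP_q}$ from below \cite{KP,LR}. The summation over Landau levels in
\eqref{delta} appears, for $L^p$ bounds, in Cuenin \cite[Section~2]{Cu}.

\subsubsection{Other cluster asymptotics}
Limit theorems for eigenvalue clusters begin with Weinstein \cite{We}. For the
Landau Hamiltonian, Lungenstrass and Raikov \cite{LR} treat long-range
potentials, and Hernandez-Duenas, P\'erez-Esteva, Uribe and Villegas-Blas
\cite{HPUV} treat the joint limit $q,B\to\infty$. Both papers use the Weyl
calculus. Bulger and Pushnitski \cite{BP} prove an analogue of \eqref{formula}
for scattering phases.

\section{Berezin--Toeplitz operators in the angular momentum basis}\label{s2}

Scalar products are linear in the first argument, and $(r,\theta)$ are polar
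coordinates in $\R^2$.

\subsection{The basis and its asymptotics}
The space $\Ran P_q$ has the orthonormal basis
$\psi_{q,m}=F_{q,m}(r)e^{im\theta}$, $m=-q,-q+1,\dots$, where
\begin{equation}\label{basis}
F_{q,m}(r)=\Bigl(\frac B{2\pi}\,\frac{q!}{(q+m)!}\Bigr)^{1/2}
t^{m/2}L_q^{(m)}(t)\,e^{-t/2},\qquad t=\frac{Br^2}2,
\end{equation}
and $L_q^{(m)}$ are the Laguerre polynomials; see e.g.\ \cite[Section~3.1]{RW}.
Each $\psi_{q,m}$ is a polynomial times a Gaussian, and
$\psi_{q,0}(0)=(B/2\pi)^{1/2}$.

Fej\'er's formula \cite[Theorem~8.22.1]{Sz} states that for each fixed real
$m$, as $q\to\infty$,
$$
t^{m/2}L_q^{(m)}(t)e^{-t/2}
=\frac{q^{m/2}}{\sqrt\pi\,(qt)^{1/4}}
\Bigl(\cos\bigl(2\sqrt{qt}-\tfrac{m\pi}2-\tfrac\pi4\bigr)+O(q^{-1/2})\Bigr),
$$
uniformly for $t$ in compact subsets of $(0,\infty)$. We have
$q!/(q+m)!\sim q^{-m}$, $2\sqrt{qt}=r\sqrt{2qB}$, and $k-\sqrt{2qB}\to0$. Hence,
for each fixed integer $m$,
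\begin{equation}\label{fejer}
\sqrt{kr}\,F_{q,m}(r)
=\frac{\sqrt B}\pi\cos\bigl(kr-\tfrac{m\pi}2-\tfrac\pi4\bigr)+o(1),
\end{equation}
uniformly for $r$ in compact subsets of $(0,\infty)$.

The next lemma provides the potentials whose matrices in this basis are banded.

\begin{lemma}\label{dense}
Every real-valued $U\in X$ is a limit in $X$ of real-valued functions of the form
\begin{equation}\label{trig}
\sum_{\abs j\le N}v_j(r)e^{ij\theta},
\end{equation}
where the $v_j$ are continuous with compact support in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\chi_n(r)$ be continuous with compact support in $(0,\infty)$, with
$0\le\chi_n\le1$ and $\chi_n=1$ on $[1/n,n]$. Then $M_{U-\chi_nU}\le M_U$, and
$M_{U-\chi_nU}(r)\le M_U(n)$ for $r>1/n$. So $\chi_nU\to U$ in $X$ by dominated
convergence. The Ces\`aro means of the Fourier series of $\chi_nU$ in $\theta$
have the form \eqref{trig}. They converge to $\chi_nU$ uniformly and are
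supported in a fixed disc, so they converge in $X$.
\end{proof}

\subsection{Magnetic translations}
For $z\in\R^2$ put
$$
(T_zu)(x)=e^{iB(z_1x_2-z_2x_1)/2}u(x-z).
$$
The unitary operator $T_z$ commutes with $\Pi_1$ and $\Pi_2$, and hence with
$P_q$. Therefore
\begin{equation}\label{covariance}
T_z^*A_q(U)T_z=A_q(U_z),\qquad U_z(x):=U(x+z).
\end{equation}

Let $u\in\Ran P_q$; it is smooth by elliptic regularity. Its average over
$\theta$ equals $\jap{u,\psi_{q,0}}\psi_{q,0}$, so
$u(0)=(B/2\pi)^{1/2}\jap{u,\psi_{q,0}}$. Applying this to $T_z^*u$ gives
\begin{equation}\label{reproduce}
u(z)=(B/2\pi)^{1/2}\jap{u,e_z},\qquad e_z:=T_z\psi_{q,0},\quad\norm{e_z}=1 .
\end{equation}
Consequently, if $U\in X$ has compact support, then
\begin{equation}\label{berezin}
A_q(U)=\frac{kB}{2\pi}\int_{\R^2}U(z)\,\jap{\,\cdot\,,e_z}\,e_z\,dz .
\end{equation}
The integral converges in the trace norm, so $A_q(U)$ is of trace class.

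\section{Analysis of $A_q(U)$ and proof of Theorem~\ref{toeplitz}}\label{s3}

\subsection{Norm estimate}

\begin{lemma}\label{disc}
If $u\in\Ran P_q$, $\norm u=1$ and $R>0$, then
$$
\int_{\abs x\le R}\abs u^2\,dx\le\frac{4BR}k .
$$
\end{lemma}

\begin{proof}
If $kR\le2$, then by \eqref{reproduce} the integral is at most
$BR^2/2\le BR/k$. Suppose $kR>2$. We may assume that $u$ is a finite linear
combination of the $\psi_{q,m}$, so that it is a Schwartz function. Write
$\abs{\Pi u}^2=\abs{\Pi_1u}^2+\abs{\Pi_2u}^2$; then $\int\abs{\Pi u}^2=k^2$. Put
$$
\phi=(R^2+\abs x^2)^{1/2},\qquad w=R^2\phi^{-3}.
$$
Then $\abs{\nabla\phi}\le1$, and the Hessian of $\phi$ has the eigenvalues $w$
and $\phi^{-1}\ge w$.

Let $g$ be a smooth real function with polynomially bounded derivatives. Since
$\Re(i\bar u\,\Pi_ju)=\frac12\partial_j\abs u^2$, we have
\begin{equation}\label{parts}
\Re\sum_j\jap{i(\partial_jg)\Pi_ju,u}=-\frac12\int\Delta g\,\abs u^2 .
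\end{equation}
The relations $i[\Pi_j,g]=\partial_jg$ and $[\Pi_1,\Pi_2]=iB$ give
\begin{gather*}
i[H_0,g]=2\sum_l\Pi_l\,(\partial_lg)+i\Delta g,\\
i[H_0,\Pi_1]=2B\Pi_2,\qquad i[H_0,\Pi_2]=-2B\Pi_1 .
\end{gather*}
Hence, for $G=\sum_j(\partial_j\phi)\Pi_j$,
\begin{multline*}
i[H_0,G]=2\sum_{j,l}\Pi_l\,(\partial_j\partial_l\phi)\,\Pi_j
+\sum_ji(\partial_j\Delta\phi)\Pi_j\\
+2B\bigl((\partial_1\phi)\Pi_2-(\partial_2\phi)\Pi_1\bigr).
\end{multline*}
As $u$ is an eigenfunction, $\jap{i[H_0,G]u,u}=0$. Take the real part. The
first term contributes at least $2\int w\abs{\Pi u}^2$, the second is given by
\eqref{parts}, and the third is at most $2Bk$ in modulus. Thus
\begin{equation}\label{virial}
\int w\abs{\Pi u}^2\le Bk+\frac14\int\Delta^2\phi\,\abs u^2 .
\end{equation}
Next, $wH_0=\sum_j\Pi_jw\Pi_j+\sum_ji(\partial_jw)\Pi_j$, so \eqref{parts} gives
\begin{equation}\label{energy}
k^2\int w\abs u^2=\int w\abs{\Pi u}^2-\frac12\int\Delta w\,\abs u^2 .
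\end{equation}
We have $\Delta\phi=\phi^{-1}+w$ and
$\Delta\phi^{-s}=s^2\phi^{-s-2}-s(s+2)R^2\phi^{-s-4}$. With
$\tau=R^2\phi^{-2}\in(0,1]$, it follows that
$$
\tfrac14\Delta^2\phi-\tfrac12\Delta w
=\tfrac14\Delta(\phi^{-1}-w)
=\tfrac14\phi^{-3}(1-12\tau+15\tau^2)\le\phi^{-3}=R^{-2}w .
$$
So \eqref{virial} and \eqref{energy} yield
$$
(k^2-R^{-2})\int w\abs u^2\le Bk .
$$
It remains to note that $k^2-R^{-2}\ge\frac34k^2$, and that
$w\ge2^{-3/2}R^{-1}\ge(3R)^{-1}$ for $\abs x\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toeplitz}(i)]
For $s>0$, let $R(s)$ be the length of the interval $\{r>0:M_U(r)>s\}$. The set
$\{\abs U>s\}$ lies in the disc $\abs x\le R(s)$, and
$\int_0^\infty R(s)\,ds=\norm U_X$. For a unit vector $u\in\Ran P_q$,
Lemma~\ref{disc} gives
$$
\int\abs U\abs u^2\,dx=\int_0^\infty\!\!\int_{\abs U>s}\abs u^2\,dx\,ds
\le\frac{4B}k\norm U_X .
$$
Now \eqref{norm} follows from the Cauchy--Schwarz inequality.
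\end{proof}

\subsection{The spectral measure of the radial state}

\begin{lemma}\label{local}
For every real-valued $U\in X$ and every $f\in C(\R)$,
$$
\lim_{q\to\infty}\jap{f(A_q(U))\psi_{q,0},\psi_{q,0}}
=\frac1{2\pi}\int_\T f\bigl(B\widetilde U(\omega,0)\bigr)\,d\omega .
$$
\end{lemma}

\begin{proof}
By \eqref{norm} and \eqref{radon}, only the values of $f$ on a fixed compact
interval matter. By the Weierstrass theorem we may therefore take $f(t)=t^n$,
$n\ge1$; constant $f$ is trivial. By the same two estimates, both
$\jap{A_q(U)^n\psi_{q,0},\psi_{q,0}}$ and the right-hand side are continuous in
$U\in X$, uniformly with respect to $q$. By Lemma~\ref{dense}, we may assume
that $U$ has the form \eqref{trig}.

Then, for $m\ge N-q$, integration over $\theta$ shows that
\begin{gather*}
A_q(U)\psi_{q,m}=\sum_{\abs j\le N}a_q(m,j)\,\psi_{q,m+j},\\
a_q(m,j)=2\pi\int_0^\infty v_j\,F_{q,m}F_{q,m+j}\,kr\,dr .
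\end{gather*}
Fix $m$ and $j$. By \eqref{fejer}, uniformly on $\supp v_j$,
$$
2\pi kr\,F_{q,m}F_{q,m+j}
=\frac B\pi\Bigl(\cos\frac{j\pi}2
+\cos\Bigl(2kr-\frac{(2m+j+1)\pi}2\Bigr)\Bigr)+o(1).
$$
The Riemann--Lebesgue lemma now gives
$$
\lim_{q\to\infty}a_q(m,j)=c_j:=\frac B\pi\cos\frac{j\pi}2\int_0^\infty v_j(r)\,dr .
$$
These numbers are the Fourier coefficients of $B\widetilde U(\cdot,0)$. Indeed,
if $\omega=(\cos\theta,\sin\theta)$, the line $\R\omega^\perp$ consists of the
rays with polar angles $\theta\pm\pi/2$, so
$$
B\widetilde U(\omega,0)
=\frac B{2\pi}\sum_j\bigl(e^{ij(\theta+\pi/2)}+e^{ij(\theta-\pi/2)}\bigr)
\int_0^\infty v_j\,dr=\sum_jc_je^{ij\theta}.
$$
For $q\ge nN$ we have
$$
\jap{A_q(U)^n\psi_{q,0},\psi_{q,0}}
=\sum_{\substack{j_1+\dots+j_n=0\\ \abs{j_1},\dots,\abs{j_n}\le N}}\
\prod_{\nu=1}^na_q(j_1+\dots+j_{\nu-1},\,j_\nu).
$$
This finite sum converges to $\sum_{j_1+\dots+j_n=0}c_{j_1}\cdots c_{j_n}$,
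which is the mean value of $\bigl(\sum_jc_je^{ij\theta}\bigr)^n$ over the circle.
\end{proof}

\subsection{Asymptotics of traces}

\begin{proof}[Proof of Theorem~\ref{toeplitz}(ii)]
Write $\varrho(t)=tf(t)$ with $f\in C(\R)$. Multiply \eqref{berezin} by
$f(A_q(U))$, take the trace, and use \eqref{covariance}:
$$
k^{-1}\Tr\varrho(A_q(U))
=\frac B{2\pi}\int_{\R^2}U(z)\,\jap{f(A_q(U_z))\psi_{q,0},\psi_{q,0}}\,dz .
$$
Since $\norm{A_q(U_z)}=\norm{A_q(U)}\le4B\norm U_X$, the scalar product is
bounded uniformly in $q$ and $z$. We also have
$\widetilde{U_z}(\omega,0)=\widetilde U(\omega,z\cdot\omega)$. By
Lemma~\ref{local} and dominated convergence, the right-hand side tends to
$$
\frac B{(2\pi)^2}\int_\T\int_{\R^2}U(z)\,
f\bigl(B\widetilde U(\omega,z\cdot\omega)\bigr)\,dz\,d\omega .
$$
Substitute $z=b\omega+t\omega^\perp$ and integrate over $t$. The result is
$\frac1{2\pi}\int_\T\int_\R B\widetilde U\,f(B\widetilde U)\,db\,d\omega$, which
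proves \eqref{szego}.
\end{proof}

\section{Proof of Proposition~\ref{width} and Theorem~\ref{main}}\label{s4}

\subsection{Proof of Lemma~\ref{reduction} and Proposition~\ref{width}}
Let $\Gamma_q$ be the circle $\abs{\zeta-\lambda_q}=B$, oriented
counterclockwise. Put $R_0=R_0(\zeta)=(H_0-\zeta)^{-1}$, $W=\abs V^{1/2}$, and
$\delta_q=\sup_{\zeta\in\Gamma_q}\norm{WR_0(\zeta)}$. For $\zeta\in\Gamma_q$ and
$j\ge0$,
$$
\abs{\lambda_j-\zeta}\ge\tfrac B2(1+\abs{j-q}),\qquad
k_q^2/k_j^2\le2(1+\abs{j-q}).
$$
By \eqref{norm}, $\norm{WP_jW}=\norm{P_j\abs VP_j}\le4B\norm V_X/k_j$. Therefore
\begin{equation}\label{delta}
\norm{WR_0}^2=\norm{WR_0R_0^*W}
\le\sum_{j\ge0}\frac{\norm{WP_jW}}{\abs{\lambda_j-\zeta}^2}
\le\frac C{k_q}\sum_{j\ge0}\frac1{(1+\abs{j-q})^{3/2}} ,
\end{equation}
with $C$ independent of $q$ and $\zeta$. So $\delta_q=O(k^{-1/2})$.

On $\Gamma_q$ we have $\norm{VR_0}\le\norm W\delta_q$. Since
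$\norm{R_0(\zeta)W}=\norm{WR_0(\bar\zeta)}$, we also have
$\norm{R_0VR_0}\le\delta_q^2$. For large $q$, $\norm W\delta_q\le1/2$. Then
$\Gamma_q$ lies in the resolvent set of $H$, and uniformly on $\Gamma_q$,
$$
(H-\zeta)^{-1}=R_0-R_0VR_0\sum_{n\ge0}(-VR_0)^n=R_0-R_0VR_0+O(\delta_q^3).
$$
Insert this into
$$
S_q=-\frac k{2\pi i}\int_{\Gamma_q}(\zeta-\lambda_q)(H-\zeta)^{-1}\,d\zeta .
$$
The function $R_0(\zeta)+(\zeta-\lambda_q)^{-1}P_q$ is holomorphic on the closed
disc bounded by $\Gamma_q$. Hence the term $R_0$ contributes zero, and the term
$-R_0VR_0$ contributes $kP_qVP_q=A_q(V)$. The remainder is
$O(k\delta_q^3)=O(k^{-1/2})$. This proves Lemma~\ref{reduction}.

In particular, for large $q$ we have $\lambda_q\pm B\notin\sigma(H)$ and
$\norm{S_q}\le4B\norm V_X+1$. This is Proposition~\ref{width} for such $q$. The
finitely many other values of $q$ are covered by enlarging $C_1$. \qed

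\subsection{Proof of Theorem~\ref{main}}
We may assume that $\varrho$ is real-valued. As soon as
$\supp\varrho\subset(-kB,kB)$, we have
$\varrho(k(H-\lambda_q))=\varrho(S_q)$. Splitting $\varrho'$ into its positive
and negative parts on each half-line, we write $\varrho$ as a linear
combination of four functions of the form $h(\pm t)$. Here $h$ is bounded,
continuous, non-decreasing, and zero on $(-\infty,s]$ for some $s>0$. It thus
suffices to show that $h(\pm S_q)$ has finite rank for large $q$, and that
\begin{equation}\label{goal}
\lim_{q\to\infty}k^{-1}\Tr h(\pm S_q)=I(\pm B\widetilde V),
\qquad I(a):=\frac1{2\pi}\int_\T\int_\R h(a)\,db\,d\omega .
\end{equation}
We treat the upper sign. For the lower one, change the signs of $S_q$, $V$ and
$U$ in what follows.

For a bounded self-adjoint operator $T$,
$$
\Tr h(T)=\int\rank\one_{(\tau,\infty)}(T)\,dh(\tau).
$$
By the min-max principle these ranks are non-decreasing in $T$, and hence so is
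$\Tr h(T)$.

Let $0<\varepsilon<s/4$. By Lemma~\ref{dense}, choose a real-valued $U\in X$
with compact support such that $4B\norm{V-U}_X<\varepsilon$. By \eqref{norm}
and Lemma~\ref{reduction}, for large $q$,
$$
A_q(U)-\varepsilon\le S_q\le A_q(U)+\varepsilon .
$$
As $A_q(U)$ is compact, $h(S_q)$ has finite rank, and
$$
\Tr h(A_q(U)-\varepsilon)\le\Tr h(S_q)\le\Tr h(A_q(U)+\varepsilon).
$$
Apply Theorem~\ref{toeplitz}(ii) to the functions $h(\cdot\pm\varepsilon)$,
which vanish near $0$. Since
$\abs{B\widetilde U-B\widetilde V}\le\varepsilon$ by \eqref{radon}, we obtain
$$
I(B\widetilde V-2\varepsilon)
\le\liminf_{q\to\infty}\frac{\Tr h(S_q)}k
\le\limsup_{q\to\infty}\frac{\Tr h(S_q)}k
\le I(B\widetilde V+2\varepsilon).
$$
The functions $h(B\widetilde V\pm2\varepsilon)$ are uniformly bounded and vanish
outside the set $\{B\widetilde V\ge s/2\}$, which is bounded in $\T\times\R$.
Letting $\varepsilon\to0$, we get \eqref{goal} by dominated convergence. \qed

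\end{document}
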